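# Which Loewner driving functions force strong path convergence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield and Sun proved that random simple curves converge uniformly to chordal $\mathrm{SLE}_\kappa$, $\kappa<8$, if their radial driving functions converge in both time directions from every point of a dense set. We determine, for every $\kappa>0$, exactly which sets of forward and reverse observation points have this property. For $4<\kappa<8$, each point needs to be used in only one direction, and a single sequence tending to the starting point suffices for the reverse direction. For $\kappa\le4$, one point suffices. For $\kappa\ge8$, the criterion fails for every choice of points.

## 1. Introduction

A standard route to proving that a lattice path converges to Schramm's $\mathrm{SLE}_\kappa$ [Sc] begins with convergence of its Loewner driving function. Uniform convergence of curves implies convergence of driving functions [Yu], but the converse is false [La, Example 4.49]. The gap is usually closed by a priori regularity estimates for the approximating curves, as in [AB, KS, LMR, BR].

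Sheffield and Sun [SS] found a criterion that involves only driving functions. It requires $\kappa<8$, a dense set of observation points, and both time directions at each point. They gave deterministic examples showing that their hypotheses cannot simply be dropped. These examples do not decide what is needed when the limit is SLE, or whether the criterion extends to $\kappa\ge 8$. We settle both questions.

By conformal invariance we work in the unit disc $D$, with $a=-1$ and $b=1$. Let $d_{\mathcal U}$ be the uniform distance modulo reparametrization. Let $d_x^R$ compare the radial driving functions of two curves seen from $x\in D$, and let $d_x^L$ do the same for their time reversals (Section 1.3).

Let $\Psi^R,\Psi^L$ be countable subsets of $D$, possibly finite or empty. Call the pair $(\Psi^R,\Psi^L)$ *sufficient* for a random curve $\gamma$ if every sequence of random simple curves $\gamma^j$ from $a$ to $b$ satisfying

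$$
\gamma^j\to\gamma\ \text{ in law for each } d_x^R,\ x\in\Psi^R,\ \text{ and for each } d_y^L,\ y\in\Psi^L, \tag{1}
$$

converges to $\gamma$ in law for $d_{\mathcal U}$. No joint convergence is assumed in (1).

**Theorem 1.1.** *Let $\gamma$ be chordal $\mathrm{SLE}_\kappa$ in $D$ from $a$ to $b$.*

*(a) If $0<\kappa\le4$, the pair is sufficient if and only if, almost surely, some side of $\gamma$ contains both a point of $\Psi^R$ and a point of $\Psi^L$.*

*(b) If $4<\kappa<8$, the pair is sufficient if and only if*

$$
\Psi^R\cup\Psi^L\text{ is dense in }D,\qquad b\in\overline{\Psi^R},\qquad a\in\overline{\Psi^L}. \tag{2}
$$

*(c) If $\kappa\ge8$, no pair is sufficient.*

Theorem 1.1 of [SS] is the sufficiency of $\Psi^R=\Psi^L$ dense, for $\kappa<8$. To our knowledge it has remained the best criterion of this kind.

By part (b), once forward convergence is known on a dense set, reverse convergence is needed only along one sequence $y_n\to a$, however sparse. One may instead observe the curve forward in the right half of the disc and backward in the left half. By part (a), $\Psi^R=\Psi^L=\{x\}$ suffices when $\kappa\le4$.

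The rest of this section fixes notation and states the general results behind the theorem. Section 2 contains the counterexamples. Sections 3–5 prove sufficiency and do not depend on Section 2. Section 6 treats SLE.

### 1.1. Loewner evolutions

Curves are continuous maps $[0,1]\to\overline D$, constant on no interval, modulo reparametrization. Apart from segments and time reversals $\gamma^-$, our curves run from $a$ to $b$ and visit these points only at times $0$ and $1$. A *simple* curve is injective and has $\gamma(0,1)\subset D$. We also write $\gamma$ for the range. Boundaries of subsets of $\overline D$ are relative to $\overline D$, except that $\partial D$ is the unit circle.

Let $V_t(x)$ and $V_t^-(x)$ be the components containing $x$ of $\overline D\setminus\gamma[0,t]$ and $\overline D\setminus\gamma[t,1]$. They are empty if $x$ lies on the removed set. Their intersections with $D$ are simply connected. The components $U_x=V_1(x)$ of $\overline D\setminus\gamma$ are the *bubbles*. Put

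$$
\tau_x=\inf\{t:b\notin V_t(x)\},\qquad \sigma_x=\sup\{t:a\notin V_t^-(x)\}.
$$

Thus $x\in V_t(b)$ exactly when $t<\tau_x$, and $x\in V_t^-(a)$ exactly when $t>\sigma_x$. We name the curve in the notation when necessary.

For $x\in D\setminus\gamma[0,t]$, let $f_t:D\to V_t(x)\cap D$ be conformal with $f_t(0)=x$ and $f_t'(0)>0$. It extends continuously to $\overline D$. Set $\operatorname{cap}_x\gamma[0,t]=\log(f_0'(0)/f_t'(0))$.

A curve is *continuously driven* if its hulls seen from $b$ increase strictly and have a continuous chordal driving function. We use the following standard facts about such curves; see [La, Chapters 3–4] and [SS, Sections 1 and 3].

**(L1)** We have $\gamma[t,1]\setminus\gamma[0,t]\subset V_t(b)$. Every interval $(s,t)$ contains a time $r$ with $\gamma(r)\in D\setminus\gamma[0,s]$.

**(L2)** The capacity increases continuously and strictly on $[0,\tau_x]$ to a value $T_x$. Either $x=\gamma(\tau_x)$ and $T_x=\infty$, or $x\notin\gamma$, $T_x<\infty$ and $V_t(x)=U_x$ for $t\ge\tau_x$. There is a continuous radial driving function $W_x$, with $W_x(0)\in[0,2\pi)$, and $\gamma(t)=f_t(e^{iW_x(c)})$ whenever $t\le\tau_x$ and $c=\operatorname{cap}_x\gamma[0,t]<\infty$.

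**(L3)** If driving functions converge uniformly and capacities converge, then the maps $f_t$ converge locally uniformly. If initial segments converge in the Hausdorff sense to a set $P\not\ni x$, then the maps converge to the Riemann map onto the component of $x$ in $D\setminus P$.

**(L4)** For a simple curve, let $p$ be the probability that Brownian motion from $x$ first meets $\partial D\cup\gamma[0,t]$ in $\gamma[s,t]$. The oscillation of $W_x$ while $\gamma[s,t]$ is drawn tends to zero with $p$, uniformly in the curve. Indeed, the image of $\gamma(s,t]$ under $f_s^{-1}$ then has small diameter, and [LSW, Lemma 2.1] applies.

**(L5)** Suppose conformal maps $f_j$ of $D$ into $D$ converge locally uniformly to a map $f$ that is continuous on $\overline D$. Fix $\zeta\in\partial D$ and $\varepsilon>0$. For all small $\rho$, and then all large $j$, there is $r_j\in[\rho^2,\rho]$ such that $f_j$ maps
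$$C_j=\{z\in D:|z-\zeta|=r_j\}$$
into the $\varepsilon$-neighborhood of $f(\zeta)$. Indeed, Wolff's lemma [Po, Proposition 2.2] gives an arc whose image has length $O(|\log\rho|^{-1/2})$, and this image contains $f_j((1-r_j)\zeta)$.

An *access path* from $x$ to $\gamma(w)$ is a path in $D$ from $x$ to $\gamma(w)$ that meets $\gamma[0,w]$ only at its end. A *reverse access path* is defined with $\gamma[w,1]$ instead.

### 1.2. Families of curves

As in [SS], a curve is *time-separated* if $\gamma[0,t]\cap\gamma[t,1]$ is totally disconnected for every $t$. We call $\gamma$ *regular* if:

- **(R1)** $\gamma$ and $\gamma^-$ are continuously driven;
- **(R2)** $\gamma$ is time-separated;
- **(R3)** for all $s<t$, the segment $\gamma[s,t]$ meets at most one component of $\overline D\setminus(\gamma[0,s]\cup\gamma[t,1])$.

### 1.3. Metrics on the space of curves

The *driving data* of $\gamma$ at $x$ is the pair $(T_x,W_x(\cdot\wedge T_x))$ in the Polish space $[0,\infty]\times C[0,\infty)$, where functions converge locally uniformly. Let $d_x^R$ be the distance between driving data in a fixed compatible metric, and let $d_x^L(\gamma_1,\gamma_2)=d_x^R(\gamma_1^-,\gamma_2^-)$.

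When the limit avoids $x$, this is the notion of convergence used in [SS]. When the limit hits $x$, as it does for $\kappa\ge8$, it is the usual locally uniform convergence of driving functions.

Limits of compact sets are Hausdorff limits, and $\liminf$, $\limsup$ denote lower and upper closed limits.

### 1.4. Main result

Write $\Psi=\Psi^R\cup\Psi^L$ and $Z=D\cap\overline{\Psi^R}\cap\overline{\Psi^L}$. The following statements include the case of a deterministic limit.

**Theorem 1.2.** *Assume (2). Let $\gamma$ be a random curve that almost surely is regular, avoids $\Psi$, and avoids a dense subset of $Z$. Then $(\Psi^R,\Psi^L)$ is sufficient for $\gamma$.*

**Proposition 1.3.** *Let $\gamma$ be a random simple curve that almost surely avoids $\Psi$ and has a bubble meeting both $\Psi^R$ and $\Psi^L$. Then $(\Psi^R,\Psi^L)$ is sufficient for $\gamma$.*

### 1.5. Outline of argument

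*Step 1: Two limits.* Along a subsequence, the forward driving functions converge to those of a curve $\eta$, and the reverse ones to those of a curve $\xi$. Both curves have the law of $\gamma$. They have the same range, but might traverse it in different orders.

*Step 2: Two clocks.* At time $u$, the past of $\gamma^j$ converges to $\eta[0,F(u)]$ and its future to $\xi[B(u),1]$, where $B\le F$. We must show that these clocks agree at a dense set of values.

*Step 3: Propagation.* The clocks agree on the boundary of a bubble observed in both directions. Suppose they agree at some time, and consider a bubble that has been started but not finished. It is still visible from $a$ in the reverse direction, so forward observation alone makes the clocks agree along the rest of its boundary. At each step the geometry gives an inequality, and equality of the laws of $\eta$ and $\xi$ turns it into an equality. Finite chains of such steps, and of their time reversals, reach a dense set of times.

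## 2. Counterexamples

We adapt two devices so that they can be inserted into approximations of a prescribed curve. Folding comes from [SS, Example 2.2]. Combs come from [La, Example 4.49] and the interlocking hooks of [SS, Example 2.3]. The following lemma verifies driving convergence for both.

**Lemma 2.1.** *Let $\gamma$ be continuously driven and $x\in D$. Suppose $\gamma$ is time-separated or $x\in\gamma$. Put $A_w=\{\gamma(w)\}$ for $w\le\tau_x$ and $A_w=\gamma[\tau_x,1]$ for $w>\tau_x$. Let $\beta^j$ be parametrized simple curves such that, for some $\varepsilon_j\to0$:*

*(i) $\gamma[0,t]\subset\liminf\beta^j[0,t]$ for all $t$;*

*(ii) for every $w$, every access path from $x$ to $\beta^j(w)$ comes within $\varepsilon_j$ of $A_w$.*

*Then $d_x^R(\beta^j,\gamma)\to0$.*

*Proof.* Suppose $x\notin\gamma[0,t]$. If $\limsup\beta^j[0,t]$ contained a point of $V_t(x)$, we could join $x$ to it in $V_t(x)$, perturb the end of the path, and stop at the first hit of $\beta^j[0,t]$. This would contradict (ii). Together with (i) and (L3), it follows that the conformal maps and capacities of $\beta^j[0,t]$ converge to those of $\gamma[0,t]$.

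Take $t_0=\tau_x$ if $x\notin\gamma$, and any $t_0<\tau_x$ otherwise. By monotonicity, the capacities converge uniformly on $[0,t_0]$. For $s<t\le t_0$, a Brownian path that first meets $\partial D\cup\beta^j[0,t]$ in $\beta^j[s,t]$ comes within $\varepsilon_j$ of $\gamma[s,t]$ before leaving $D$. This has small probability when $t-s$ is small and $j$ is large.

By (L4), the driving functions of $\beta^j[0,t_0]$ are therefore asymptotically equicontinuous. By (L3), their only possible limit is that of $\gamma[0,t_0]$. This proves the lemma if $x\in\gamma$.

If $x\notin\gamma$, it remains by (L4) to show that $\beta^j[\tau_x,1]$ has vanishing harmonic measure from $x$ in $D\setminus\beta^j$. Let $f_j\to f$ be the Riemann maps of the bubbles containing $x$. If the assertion fails, then along a subsequence some fixed open arc $I\subset\partial D$ satisfies $f_j(I)\subset\beta^j[\tau_x,1]$.

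For $\zeta\in I$, follow the radius toward $\zeta$ until the arc $C_j$ of (L5), and then follow $C_j$ to $I$. The image under $f_j$ is an access path that stays arbitrarily close to $f([0,\zeta])$. By (ii), $f(\zeta)\in\gamma[\tau_x,1]$. Also $f(\zeta)\in\partial U_x\subset\gamma[0,\tau_x]$. Since $f(I)$ is connected and is not a point, this contradicts time-separation. ∎

Both hypotheses hold if $\beta^j\to\gamma$ uniformly. Every continuously driven curve has such simple approximations. Indeed, Yuan [Yu, Theorem 1.1] provides simple curves converging locally uniformly on $[0,1)$. We stop a long initial segment of one at its closest approach to $b$ and finish with a line segment.

Let $N_\delta(\beta)$ be the largest number of disjoint time intervals whose images have diameter greater than $\delta$. It is bounded on $d_{\mathcal U}$-compact sets. Call $(\beta^j)$ *wild* if $N_\delta(\beta^j)\to\infty$ for some $\delta>0$.

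**Example 2.2 (Folding).** Let $\beta$ be simple and $0<s'<t'<1$. Join $\beta(s')$ to $\beta(t')$ by arcs $\alpha,\alpha'$ on opposite sides of $\beta$, within uniform distance $1/j$ of $\beta[s',t']$. They bound a closed Jordan region $\Lambda$.

Replace $\beta[s',t']$ by a simple arc in $\Lambda$ that follows $\alpha$ almost to its end, runs along the length of $\Lambda$ another $2j+1$ times, joins $\alpha'$ near its start, and follows $\alpha'$ to $\beta(t')$.

For the forward direction, parametrize the pass along $\alpha$ like $\beta[s',t']$ and squeeze the other passes into a vanishing time interval at $t'$. For the reverse direction, use the symmetric parametrization based on $\alpha'$. When $\beta$ tends to $\gamma$, condition (i) of Lemma 2.1 holds, and (ii) needs checking only on the squeezed passes.

**(a)** *Suppose $\gamma$ is simple. There is a wild sequence converging to $\gamma$ in $d_x^R$ for all $x$ on one chosen side of $\gamma$, and in $d_y^L$ for all $y$ on the other side.*

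Take $\beta=\gamma$, $s'=1/j$ and $t'=1-1/j$, with $\alpha$ on the chosen side. For large $j$, the crosscut $\gamma[0,s']\cup\alpha\cup\gamma[t',1]$ separates $x$ from $\Lambda\setminus\alpha$. An access path to a squeezed pass must meet $\gamma[t',1]$ or the unused end of $\alpha$. Both shrink to $b$, so (ii) holds. The reverse direction is symmetric.

**(b)** *Suppose $\gamma$ satisfies (R1) and (R2) and has no triple points. Suppose there are times $\sigma<s<t<\tau$ with*

$$
\gamma(\sigma)=\gamma(t),\qquad\gamma(s)=\gamma(\tau),\qquad\gamma[\sigma,\tau]\subset O, \tag{3}
$$

*where $O\subset D$ is an open disc. There is a wild sequence converging to $\gamma$ in both $d_x^R$ and $d_x^L$ for every $x\in D\setminus O$.*

Let $\beta$ be the $j$th simple approximation of $\gamma$. The line segment from $\beta(\sigma)$ to $\beta(t)$ meets $\beta$ only at times near $\sigma$ or near $t$. It therefore contains a crosscut $c_1$ of one side of $\beta$ whose endpoints have times $\sigma_j\to\sigma$ and $t_j\to t$. Similarly, there is a crosscut $c_2$ shrinking to $\gamma(s)$, with endpoint times $s_j\to s$ and $\tau_j\to\tau$.

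These crosscuts are disjoint and their endpoints interlace, so they lie on opposite sides of $\beta$. They cut off Jordan domains $G_1,G_2\subset O$, bounded by $c_1\cup\beta[\sigma_j,t_j]$ and $c_2\cup\beta[s_j,\tau_j]$. Fold with $s_j<s'<t'<t_j$, $s'\to s$ and $t'\to t$, taking $\alpha$ in $G_2$ and $\alpha'$ in $G_1$.

The Jordan curve
$$c_1\cup\beta[\sigma_j,s']\cup\alpha\cup\beta[t',t_j]$$
lies in $O$ and encloses $\Lambda\setminus\alpha$. An access path from $x\notin O$ to a squeezed pass must thus meet $c_1$, $\beta[t',t_j]$, or the unused end of $\alpha$. These sets shrink to $\gamma(t)$, so (ii) holds. In the reverse direction, use $c_2$ and $\alpha'$.

**Example 2.3 (Combs).** Let $\beta$ be simple with $\sup_w|\beta(w)-\gamma(w)|\le\varepsilon$. Let $R\subset D$ be a closed topological rectangle with coordinates $(p,q)\in[0,n]\times[-1,1]$, whose cells $R_i=\{i-1\le p\le i\}$ have diameter at most $\varepsilon$. Suppose $\beta\cap R$ consists of finitely many vertical crossings at noninteger $p$, at least one in each cell. Call $\beta$ *ordered* if every crossing in $R_i$, $i\ge2$, is preceded by a crossing in $R_{i-1}$.

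Let $\Phi$ be the identity off $R$, and put $\Phi(p,q)=(\phi_q(p),q)$ on $R$. Here $(\phi_q)$ is a continuous family of increasing homeomorphisms of $[0,n]$ with
$$\phi_q(p)\le p,\qquad\phi_{\pm1}=\mathrm{id},\qquad\phi_0(n-1)=1.$$
A crossing in $R_i$, $i<n$, is mapped to an arc meeting both $R_i$ and $R_1$. Hence the simple curves $\Phi\circ\beta$ form a wild sequence if $\varepsilon\to0$ while $\operatorname{diam}R$ stays bounded below. They satisfy (i) in both directions, since $\Phi$ fixes the ends of each crossing.

If $\beta$ is ordered and $x\notin R$, then every access path $\pi$ from $x$ to $\Phi(\beta(w))$ comes within $3\varepsilon$ of $\gamma(w)$. This is immediate if $\beta(w)\notin R$, so let $\beta(w)\in R_i$.

After its last visit to $\partial R$, the path $\Phi^{-1}\circ\pi$ stays in $R$. If $i\ge2$, it avoids an earlier crossing in $R_{i-1}$. In all cases, that last visit has $p\ge i-2$, and it is fixed by $\Phi$. From there $\pi$ runs inside $R$ to a point with $p\le i$. So $\pi$ meets $R_{i-1}\cup R_i$, where $R_0=\varnothing$. This proves the claim, and hence (ii).

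**(a)** *Suppose $\gamma$ satisfies (R1) and (R2), and let $0<s<t<1$. There is a wild sequence converging to $\gamma$ in $d_x^R$ for all $x\notin\gamma$, and in $d_y^L$ for all $y\notin\gamma$ with $\sigma_y>t$.*

Straighten the segment with times $[s,t]$ of a simple approximation, using the Schoenflies theorem. Replace it by a fine square wave, and let $R$ be a thinner rectangle about the axis, stopping just short of the ends. The resulting curve is ordered, which gives forward convergence. In the reverse direction (ii) is immediate, since the modified part lies close to $\gamma[s,t]\subset\gamma[0,\sigma_y]$.

**(b)** *Suppose $\gamma$ satisfies (R1) and has range $\overline D$. For any countable $\Psi\subset D$, there is a wild sequence converging to $\gamma$ in both $d_x^R$ and $d_x^L$ for every $x\in\Psi$.*

Let $\beta_0$ be simple and within $\varepsilon$ of $\gamma$, and let $\gamma(t_0)=0$. Map the strip $\mathbb R\times(-1,1)$ conformally, by $\psi$, onto one side of $\beta_0$. Send $-\infty$ to a point of $\partial D\setminus\{a,b\}$ and $+\infty$ to $\beta_0(t_0)$.

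Every point of the image lies within $\varepsilon$ of its boundary. By Koebe's theorems, each block $\psi([k,k+1]\times[-\frac34,\frac34])$ has diameter $O(\varepsilon)$. Brownian motion from the center of the column $(k,k+1)\times(-1,1)$ exits through either specified horizontal side with a fixed positive probability. Beurling's estimate therefore gives two arcs of diameter $O(\varepsilon)$, in the image of the column, joining the block to the images of the two boundary lines.

Choose consecutive blocks in $\{|z|<\frac12\}$ whose union has diameter at least $\frac14$. The feet of their arcs lie on $\beta_0$. On one boundary line, the times of the feet are less than $t_0$ and increase with $k$. On the other, they exceed $t_0$ and decrease with $k$.

Let $R$ be the image of a thin horizontal rectangle running through these blocks, chosen to miss the first $j$ points of $\Psi$. Prolong the arcs disjointly within their blocks so that each crosses $R$ once, vertically. At each foot, replace a tiny piece of $\beta_0$ by a thin hairpin around the arc.

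The resulting curve $\beta$ is within $O(\varepsilon)$ of $\gamma$, and both $\beta$ and $\beta^-$ are ordered. Letting $\varepsilon\to0$ as $j\to\infty$, we may apply Lemma 2.1 to $\Phi\circ\beta$ in both directions.

**Remark 2.4.** In Example 2.2(a), the curves and their reversals converge locally uniformly before their terminal times. So both chordal driving functions converge locally uniformly [Yu, Theorem 1.8]. Thus Proposition 1.4 and Corollary 1.8 of [SS], which assume only these two convergences, need an additional hypothesis. Proposition 1.3 is a substitute. The main theorem of [SS] is not affected.

## 3. Driving function convergence

Throughout this section, $\eta$ is continuously driven, $x\in D\setminus\eta$, and $\gamma^j$ are simple curves with $d_x^R(\gamma^j,\eta)\to0$. Any sequence of times $w_j$ has a subsequence along which

$$
\operatorname{cap}_x\gamma^j[0,w_j]\to\operatorname{cap}_x\eta[0,t]\quad\text{for some }t\le\tau_x(\eta). \tag{4}
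$$

Part (a) of the next lemma is our main tool. Parts (b) and (c) are forms of the Carathéodory convergence used in [SS, Section 3].

**Lemma 3.1.** *Assume (4). Then:*

*(a) if $\pi_j$ are access paths from $x$ to $\gamma^j(w_j)$, then $\operatorname{dist}(\pi_j,\eta(t))\to0$;*

*(b) $\eta[0,t]\subset\liminf\gamma^j[0,w_j]$;*

*(c) $\limsup\gamma^j[0,w_j]$ is disjoint from $V_t(x;\eta)$.*

*Proof.* Let $f_j\to f$ be the Riemann maps at these times, and let $\zeta_j\to\zeta$ be the driving points on $\partial D$. Then $f(\zeta)=\eta(t)$. Take the arcs $C_j$ from (L5).

(a) The lift of $\pi_j$ joins $0$ to $\zeta_j$, the unique preimage of the tip. It therefore crosses $C_j$ for large $j$.

(b) The ends of $f_j(C_j)$ lie on $\partial D\cup\gamma^j[0,w_j]$. So $\eta(t)\in\liminf\gamma^j[0,w_j]$ if $\eta(t)\in D$. Apply this at all earlier times and take the closure, using (L1).

(c) Otherwise, join $x$ in $V_t(x;\eta)$ to a point of the upper limit. Perturb the end of the path and stop at the first hit of $\gamma^j[0,w_j]$. Along a subsequence this gives access paths, to times at most $w_j$, that stay away from $\eta[0,t]$. This contradicts (a). ∎

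**Lemma 3.2.** *Suppose also that $d_{x'}^R(\gamma^j,\eta')\to0$, where $\eta'$ is continuously driven and $x'\notin\eta\cup\eta'$. Then $\eta[0,\tau_x(\eta)\wedge\tau_{x'}(\eta)]$ is an initial segment of $\eta'$.*

*Proof.* Take $t<\tau_x(\eta)\wedge\tau_{x'}(\eta)$ and $w_j$ satisfying (4). By Lemma 3.1, $V_t(x;\eta)=V_t(x';\eta)$ is a complementary component of every subsequential limit of $\gamma^j[0,w_j]$. By both parts of (L3), its Riemann map normalized at $x'$ belongs to the Loewner chain of $\eta'$. The two chains at $x'$ thus agree on the corresponding interval of capacities. So do their driving functions and, by (L2), their curves. ∎

## 4. Convergence of deterministic curves

### 4.1. Hausdorff convergence of the past and future

We first isolate the concluding step of the argument in [SS, Section 4].

**Lemma 4.1.** *Let $\eta$ satisfy (R1) and (R2). Suppose that for a dense set of $t$ there are times $w_j(t)$ such that*
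$$\gamma^j[0,w_j(t)]\to\eta[0,t],\qquad\gamma^j[w_j(t),1]\to\eta[t,1].$$
*Then $d_{\mathcal U}(\gamma^j,\eta)\to0$.*

*Proof.* We may include $0$ and $1$ in the dense set, with $w_j(0)=0$ and $w_j(1)=1$. If $s<t$ belong to it, then $w_j(s)<w_j(t)$ for large $j$, by (L1). Any subsequential limit $M$ of $\gamma^j[w_j(s),w_j(t)]$ is a continuum that meets $\eta[s,t]$ and lies in
$$\eta[0,t]\cap\eta[s,1]=\eta[s,t]\cup(\eta[0,s]\cap\eta[t,1]).$$
A nonempty relatively open subset of a nontrivial continuum contains a nontrivial continuum. By (R2), $M\setminus\eta[s,t]$ must therefore be empty. Apply this to a partition of $\eta$ into segments of small diameter. ∎

For nonempty compact $K\subset\overline D$, put
$$\mu(K)=-\int_D\operatorname{dist}(z,K)\,d^2z.$$
This function is continuous and strictly increasing under inclusion. By compactness, nested sets with close values of $\mu$ are uniformly close in the Hausdorff metric. From now on, we parametrize each regular limit curve so that $\mu(\gamma[0,t])$ is affine in $t$.

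In Lemmas 4.2–4.4 we assume (2) and the following:

> **(H)** The curves $\eta,\xi$ are regular and have the same range $X$, which avoids $\Psi$. The $\gamma^j$ are simple and their ranges converge to $X$. Moreover, $d_x^R(\gamma^j,\eta)\to0$ for $x\in\Psi^R$, and $d_y^L(\gamma^j,\xi)\to0$ for $y\in\Psi^L$.

Our parametrization gives $\mu(\eta[0,t])=\mu(\xi[0,t])$ for all $t$.

**Lemma 4.2.** *After reparametrizing the $\gamma^j$ and passing to a subsequence, there are continuous nondecreasing functions $F,B:[0,1]\to[0,1]$ such that*
$$\gamma^j[0,u_j]\to\eta[0,F(u)],\qquad\gamma^j[u_j,1]\to\xi[B(u),1]$$
*whenever $u_j\to u$. They satisfy $B\le F$ and $F(0)=0$. If $F(u)=B(u)=t$, then $\eta[0,t]=\xi[0,t]$ and $\eta[t,1]=\xi[t,1]$ as sets.*

*Proof.* Make $\mu(\gamma^j[0,u])-\mu(\gamma^j[u,1])$ affine in $u$. Each of the two terms is then uniformly Lipschitz, so both set-valued maps are equicontinuous. Pass to uniform limits $P_u,Q_u\subset X$.

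Fix $u$. For $x\in\Psi^R$, (L3) shows that (4) holds with $w_j=u$ and some $t_x\le\tau_x(\eta)$. If $t_x<\tau_x(\eta)$ for some $x$, then Lemma 3.1 and (L1) give
$$\eta[0,t_x]\subset P_u\subset X\setminus V_{t_x}(b;\eta)=\eta[0,t_x].$$
Otherwise, $P_u$ contains every $\eta[0,\tau_x]$ with $x\in\Psi^R$. Since $\tau_x\to1$ as $x\to b$, we get $P_u=X$.

Thus $P_u=\eta[0,F(u)]$ for some $F(u)$. The map $t\mapsto\eta[0,t]$ is a continuous injection of a compact interval, so $F$ is continuous. The construction of $B$ is symmetric.

If $B(u)>0$, then (L1) for $\xi^-$ shows that $\xi[0,B(u)]$ is the closure of $X\setminus Q_u$. Since $P_u\cup Q_u=X$, in all cases
$$\xi[0,B(u)]\subset\eta[0,F(u)].$$
Applying $\mu$ gives $B(u)\le F(u)$, with equality only if the two sets coincide. In that case the futures coincide too: for $t<1$, each is the closure of the complement of the past in $X$. ∎

### 4.2. Synchronization along a bubble

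**Lemma 4.3.** *Every nontrivial continuum in $X$ contains infinitely many points visited exactly once by each of $\eta$ and $\xi$. If $V$ is a bubble or a set $V_t^-(a)$, such points are dense in $\partial V\cap D$, even after finitely many are removed.*

*Proof.* We use a Baire argument, as in [SS, Section 4]. The multiple points lie in the sets $\eta[0,q]\cap\eta[q,1]$ and $\xi[0,q]\cap\xi[q,1]$, with $q$ rational. These are closed and totally disconnected, so they are nowhere dense in any nontrivial continuum. The same holds for singletons, which proves the first claim.

The set $\partial V\cap D$ is relatively open in the planar boundary of the simply connected domain $V\cap D$. That boundary is a continuum. So every neighborhood of a point of $\partial V\cap D$ contains a nontrivial continuum in $\partial V\cap D$. ∎

A *rational disc* is an open disc with rational center and radius whose closure lies in $D$. Suppose $x\notin\gamma$ and a rational disc $O$ meets $\partial U_x$. Put $E=\overline{O\cap\partial U_x}$ and define
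$$H_{x,O}(\gamma)=\min\{t:E\subset\gamma[0,t]\},\qquad H^-_{x,O}(\gamma)=\max\{t:E\subset\gamma[t,1]\}.$$
The set $E$ depends only on the range of the curve.

**Lemma 4.4.** *Let $x\in\Psi^R$, let $O$ meet $\partial U_x$, and write $H=H_{x,O}$. Suppose that either*

*(i) $U_x$ meets $\Psi^L$, or*

*(ii) there is $u_0$ with $F(u_0)=B(u_0)=s$ and $\sigma_x(\eta)<s<H(\eta)$.*

*Then there is $u$ with $F(u)=H(\eta)$ and $B(u)=H(\xi)$.*

*Proof.* Call $z\in E$ *admissible* if each curve visits it exactly once and it differs from $\eta(\tau_x(\eta))$ and $\xi(\sigma_x(\xi))$. Write $z=\eta(r)=\xi(r')$. By Lemma 4.3, admissible points are dense in $E$. Hence $H(\eta)=\sup r$ and $H(\xi)=\sup r'$.

In case (ii), the sets $\eta[0,s]$ and $\xi[0,s]$ coincide, so $r>s$ exactly when $r'>s$. In this case we restrict both suprema to points with $r>s$.

It suffices to find, for each such $z$, a time $u$ with $F(u)=r$ and $B(u)=r'$. The supremum of these times then has the required property, by continuity and monotonicity.

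The Riemann map of $U_x\cap D$ is continuous on $\overline D$, so there is a path $\pi$ from $x$ to $z$ lying in $U_x\cap D$ except at its end. Perturb its end to reach $\gamma^j$, and stop at the first hit of $\gamma^j$. This gives a path $\pi_j$, contained in a vanishing neighborhood of $\pi$, that ends at some point $\gamma^j(w_j)$. Pass to a subsequence with $w_j\to u$.

By Lemma 4.2, (L3) and Lemma 3.1(a),
$$\eta(F(u)\wedge\tau_x(\eta))\in\pi\cap X=\{z\}.$$
Admissibility gives $F(u)=r$.

In case (i), take $y\in\Psi^L\cap U_x$ and precede $\pi_j$ by a fixed path from $y$ to $x$ in $U_x\cap D$. For large $j$ the added path avoids $\gamma^j$, so we obtain a reverse access path. The reversed form of Lemma 3.1(a) gives $\xi(B(u)\vee\sigma_y(\xi))=z$. Since $\sigma_y(\xi)=\sigma_x(\xi)$, it follows that $B(u)=r'$.

In case (ii), $F(u)>s$ implies $u>u_0$. The set $V=V_s^-(a)$ is the same for $\eta$ and $\xi$, and it contains $x$. It also contains some $y\in\Psi^L$, because $a\in\overline{\Psi^L}$. Join $y$ to $x$ by a fixed path $\pi'$ in $V\cap D$.

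For large $j$, the path $\pi'$ avoids $\gamma^j[u_0,1]\supset\gamma^j[w_j,1]$. So $\pi'$ followed by $\pi_j$ is a reverse access path. As $B(u)\ge s>\sigma_y(\xi)$, Lemma 3.1(a) gives $\xi(B(u))\in\pi'\cup\pi$. But $\pi'$ avoids $\xi[s,1]$, and $\pi\cap X=\{z\}$. Hence $B(u)=r'$. ∎

The equality $F(u_0)=B(u_0)$ says that the two pasts and the two futures coincide, which is symmetric under time reversal. We therefore also have the reversed statement: if $y\in\Psi^L$, $F(u_0)=B(u_0)=s$ and $H^-_{y,O}(\xi)<s<\tau_y(\xi)$, then some $u$ satisfies $F(u)=H^-_{y,O}(\eta)$ and $B(u)=H^-_{y,O}(\xi)$.

### 4.3. Chains of bubbles

Let $\mathcal S$ be the smallest family of functions, on regular curves avoiding $\Psi$, satisfying the rules below. Here $x\in\Psi^R$, $y\in\Psi^L$, and $O$ is a rational disc. Each stated condition includes the requirement that $O$ meet the boundary of the relevant bubble.

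- **(S0)** The function equal to $H_{x,O}$ when $U_x$ meets $\Psi^L$, and to $0$ otherwise, belongs to $\mathcal S$.
- **(SR)** If $S\in\mathcal S$, then so is the function equal to $H_{x,O}$ when $\sigma_x<S<H_{x,O}$, and to $S$ otherwise.
- **(SL)** If $S\in\mathcal S$, then so is the function equal to $H^-_{y,O}$ when $H^-_{y,O}<S<\tau_y$, and to $S$ otherwise.

This is a countable family of measurable functions, each built in finitely many steps.

**Lemma 4.5.** *Assume (2). If $\gamma$ is regular and avoids both $\Psi$ and a dense subset of $Z$, then $\{S(\gamma):S\in\mathcal S\}$ is dense in $[0,1]$.*

*Proof.* Otherwise, let $(s,t)$ be a maximal open subinterval of $(0,1)$ containing no value. By (L1) and Lemma 4.3, whose proof applies with $\eta=\xi=\gamma$, there is a point $z_0\in\gamma(s,t)\cap D$ visited only once. Let $G$ be its component in $\overline D\setminus(\gamma[0,s]\cup\gamma[t,1])$. By (R3), $G$ contains every point of $\gamma(s,t)$ that is visited only once.

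For $x\in G\cap\Psi$, we have $U_x\subset G$ and $z_0\notin U_x$. So $\partial U_x$ meets the connected set $G\cap D$. Choose a rational disc $O$ meeting $\partial U_x$ with $\overline O\subset G$. All visits to $\overline O$ occur in a compact subset of $(s,t)$, so

$$
H_{x,O}(\gamma),\ H^-_{x,O}(\gamma)\in(s,t). \tag{5}
$$

By (S0) and (5), no bubble in $G$ meets both $\Psi^R$ and $\Psi^L$. It follows that $G\cap Z=\varnothing$. Otherwise $G$ would contain a point of $Z$ off the curve, and the bubble of that point would meet both sets.

The connected set $G\cap D$ is now covered by the closed sets $\overline{\Psi^R}$ and $\overline{\Psi^L}$, which are disjoint within it. So it misses one of them. By time-reversal symmetry, suppose that $G\cap\Psi^L=\varnothing$. Then $\Psi^R$ is dense in $G$.

If $s=0$, then (L1) for $\gamma^-$ gives $G=V_t^-(a)\setminus\{a\}$. This contradicts $a\in\overline{\Psi^L}$.

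If $s>0$, put $V=V_s^-(a)$ and $V'=V_t^-(a)$. Then $V\subset V'$ and $z_0\in V'\setminus V$, so $\partial V$ meets $V'\cap D$. By Lemma 4.3, this intersection contains a point other than $\gamma(s)$ that is visited only once. This point lies in $\gamma(s,t)$, hence in $G$.

The open set $G\cap V$ is therefore nonempty, and contains some $x\in\Psi^R$. For this point $\sigma_x<s$. By maximality of $(s,t)$, some $S\in\mathcal S$ has $\sigma_x<S(\gamma)\le s$. Now (SR) and (5) produce a value in $(s,t)$, a contradiction. ∎

## 5. Extension to random curves

The coupling below follows [SS, Section 5].

**Lemma 5.1.** *Assume (1) and the hypotheses of Theorem 1.2 or Proposition 1.3. Every subsequence of $(\gamma^j)$ has a further subsequence that can be coupled with curves $\eta,\xi$, each distributed as $\gamma$, so that almost surely:*

*(a) $d_x^R(\gamma^j,\eta)\to0$ for $x\in\Psi^R$, and $d_y^L(\gamma^j,\xi)\to0$ for $y\in\Psi^L$;*

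*(b) $\eta\cup\xi\subset\liminf\gamma^j$;*

*(c) for every $x\in\Psi$, the bubbles $U_x(\eta)$ and $U_x(\xi)$ coincide and avoid $\limsup\gamma^j$.*

*Proof.* The joint driving data are tight in a countable product of Polish spaces. By Skorokhod's theorem, we may assume that they converge almost surely along a subsequence. Using regular conditional laws, realize on the same space the curves $\gamma^j$ and, for each $x\in\Psi^R$, a copy $\eta^x$ of $\gamma$ with $d_x^R(\gamma^j,\eta^x)\to0$. Let $\hat\eta^x$ be $\eta^x$ stopped at $\tau_x$.

Choose $x_n\in\Psi^R$ with $\tau_{x_n}(\gamma)\to1$ almost surely. In Theorem 1.2 take $x_n\to b$, and in Proposition 1.3 take a constant sequence. By Lemma 3.2, the curve $\eta^x$ stopped at $\tau_x(\eta^x)\wedge\tau_{x_n}(\eta^x)$ is an initial segment of $\eta^{x_n}$. This segment converges to $\hat\eta^x$.

The laws of $((\hat\eta^x)_x,\eta^{x_n})$ are tight, since their marginals are fixed. Being an initial segment is a closed relation for $d_{\mathcal U}$. A subsequential limit therefore couples $(\hat\eta^x)_x$ with a copy $\eta$ of $\gamma$ that extends every $\hat\eta^x$. Realize $\eta$ on our space by its conditional law, and construct $\xi$ symmetrically. This proves (a).

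Lemma 3.1(b), applied at $x_n$ with $w_j=1$, gives $\eta\subset\liminf\gamma^j$. The same argument applies to $\xi$, proving (b).

For $x\in\Psi^R$, Lemma 3.1(c) shows that $U_x(\eta)$ avoids $\limsup\gamma^j$, and hence avoids $\xi$. So $U_x(\eta)\subset U_x(\xi)$. The values of $\mu$ on their complements are ordered and have the same law, so the bubbles coincide almost surely. The case $x\in\Psi^L$ is symmetric. ∎

*Proof of Theorem 1.2.* Work in the coupling of Lemma 5.1. Since $\Psi$ is dense, it meets every bubble of either curve. Thus $\eta$ and $\xi$ have the same range, and (H) holds almost surely.

For each outcome, choose a subsequence along which $d_{\mathcal U}(\gamma^j,\eta)$ tends to its upper limit, and then apply Lemma 4.2. We will not need these choices, or $F$ and $B$, to be measurable.

We claim that for every $S\in\mathcal S$, almost surely there is $u$ with

$$
F(u)=B(u)=S(\eta)=S(\xi). \tag{6}
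$$

It is enough to find, almost surely, a time $u$ with $F(u)=S(\eta)$ and $B(u)=S(\xi)$. Indeed, this gives $S(\xi)\le S(\eta)$ almost surely. These bounded random variables have the same law, so they are equal.

We argue by induction on the construction of $S$. The condition in (S0) depends only on the range. When it holds, use Lemma 4.4(i). When it fails, take $u=0$.

Suppose $S$ satisfies (6), with common value $s$, and let $S'$ be obtained from it by (SR). The conditions $\sigma_x<s$ and $s<H_{x,O}$ say that $x\in V_s^-(a)$ and that $E$ is not contained in the past at time $s$. By Lemma 4.2, they hold for $\eta$ exactly when they hold for $\xi$. When they hold, use Lemma 4.4(ii). Otherwise, use the time $u$ already found for $S$. Rule (SL) is handled by the reversed form of Lemma 4.4. This proves the claim.

Since $\mathcal S$ is countable, (6) holds almost surely for all $S$ simultaneously. Lemmas 4.2 and 4.5 now supply the hypothesis of Lemma 4.1. Hence the upper limit of $d_{\mathcal U}(\gamma^j,\eta)$ is almost surely zero. Every subsequence thus has a further subsequence converging in law to $\gamma$, which proves the theorem. ∎

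*Proof of Proposition 1.3.* Use the same coupling. A simple curve is determined by either of its bubbles, so $\eta=\xi$. Choose $x\in\Psi^R$ and $y\in\Psi^L$ in one bubble $U$.

For $0<t<1$, join $x$ to $\eta(t)$ by a path in $U\cap D$. Perturb its end and stop at its first hit $\gamma^j(w_j)$ of $\gamma^j$. This is an access path. Preceded by a fixed path from $y$ to $x$ in $U\cap D$, it is also a reverse access path for large $j$.

Both paths stay near a fixed path that meets $\eta$ only at $\eta(t)$. By Lemma 3.1(a), $t$ is the only possible limiting time in (4), in either direction. Neither $\eta[0,t]$ nor $\eta[t,1]$ disconnects $\overline D$. So parts (b) and (c) of that lemma give
$$\gamma^j[0,w_j]\to\eta[0,t],\qquad\gamma^j[w_j,1]\to\eta[t,1].$$
Lemma 4.1 finishes the proof. ∎

## 6. Application to SLE curves

We use the following known properties of chordal $\mathrm{SLE}_\kappa$.

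- It is a continuous curve ending at $b$. It is simple for $\kappa\le4$ and has range $\overline D$ for $\kappa\ge8$. For $\kappa<8$ it almost surely avoids any fixed point of $D$, and hits any open disc in $D$ with positive probability. For $\kappa>4$ it hits both arcs of $\partial D\setminus\{a,b\}$ at arbitrarily small times [RS, LSW, La].
- Its reversal is $\mathrm{SLE}_\kappa$ for $\kappa\le8$ [Zh, MS3, LSW] and $\mathrm{SLE}_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ for $\kappa>8$ [MS4]. In particular, (R1) always holds.
- It is time-separated for $\kappa<8$ [SS, Lemma 6.1].
- It has no triple points for $4<\kappa<8$ [MW, Remark 5.3].

**Lemma 6.1.** *For $4<\kappa<8$, $\mathrm{SLE}_\kappa$ is almost surely regular.*

*Proof.* Only (R3) remains. First let $s$ have rational chordal capacity. By the domain Markov property, $\gamma|_{[s,1]}=f\circ\tilde\gamma$, where $\tilde\gamma$ is an $\mathrm{SLE}_\kappa$ and $f:D\to V_s(b)\cap D$ is conformal and continuous on $\overline D$. Let $\tilde t$ correspond to $t>s$, and put $V=V^-_{\tilde t}(a;\tilde\gamma)$.

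By (L1) for $\tilde\gamma^-$, every point of $\gamma[s,t]\setminus\gamma[t,1]$ lies in the closure of $f(V\cap D)$. The set $f(V\cap D)$ is connected and avoids $\gamma[0,s]\cup\gamma[t,1]$. This proves (R3) for this $s$ and all $t>s$.

For general $s$, take two points of $\gamma[s,t]$ outside $\gamma[0,s]\cup\gamma[t,1]$. They also avoid $\gamma[0,s']$ for some $s'\in(s,t)$ of rational capacity. Apply the first case to $s'$. ∎

**Lemma 6.2.** *Let $4<\kappa<8$ and let $O\subset D$ be an open disc. With positive probability there are times $\sigma<s<t<\tau$ satisfying (3).*

*Proof.* Use chordal capacity time. If $r$ is deterministic and $\rho>r$ is a stopping time, then almost surely on $\{\rho<\infty\}$ the curve returns to $\gamma[r,\rho]$ arbitrarily soon after $\rho$. Indeed, the prime ends created during $[r,\rho]$ contain a nontrivial closed interval containing the tip, and the future immediately hits both sides of its starting point.

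Fix $q>\delta>0$. For rational $q'>q$, let $t$ be the first time at or after $q'$ at which the curve lies in $\gamma[q-\delta,q]$. Almost surely $t<q+\delta$ for some $q'$. Write $\gamma(t)=\gamma(\sigma)$ with $\sigma\in[q-\delta,q]$.

Apply the first paragraph with $\rho=t$ and a rational $r\in(q,q')$. We obtain $\tau\in(t,q+\delta)$ and $s\in[r,t]$ with $\gamma(\tau)=\gamma(s)$. There are no triple points, so $s<t$. Finally, for some $q$ and $\delta$, the event $\gamma[q-\delta,q+\delta]\subset O$ has positive probability. ∎

*Proof of Theorem 1.1.* Sufficiency in (a) is Proposition 1.3. Sufficiency in (b) follows from Theorem 1.2 and Lemma 6.1, since SLE almost surely avoids $\Psi$ and a fixed countable dense subset of $Z$.

In each remaining case, with positive probability there is a wild sequence converging to $\gamma$ in all the metrics in (1):

- Let $\kappa\le4$. If one observation set is empty, use Example 2.3(a) or its reversal. Otherwise, on the event that no side meets both sets, they lie on opposite sides, and Example 2.2(a) applies.
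- Let $4<\kappa<8$, and suppose $\Psi$ misses an open disc. Use Lemma 6.2 and Example 2.2(b).
- Let $4<\kappa<8$ and $a\notin\overline{\Psi^L}$. The curve hits both boundary arcs at arbitrarily small times, so $V_t^-(a)$ shrinks to $a$ as $t\downarrow0$. Hence the times $\sigma_y$, $y\in\Psi^L$, are bounded away from $0$, and Example 2.3(a) applies. The case $b\notin\overline{\Psi^R}$ is symmetric.
- Let $\kappa\ge8$. Use Example 2.3(b).

It remains to choose the curves measurably. Combine the metrics in (1) into one pseudometric $d$. The driving data and the integers $(N_{1/m})_{m\ge1}$ map the simple curves into a separable metrizable space. Fix an enumerated countable family $\mathcal D$ of simple curves whose image is dense in the image of all simple curves.

For some $m$, the measurable event
$$A=\{\text{for every }j,\text{ some }\beta\in\mathcal D\text{ has }d(\beta,\gamma)<1/j\text{ and }N_{1/m}(\beta)\ge j\}$$
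has positive probability. On $A$, let $\gamma^j$ be the first such $\beta$. Off $A$, let it be the first $\beta\in\mathcal D$ with $d(\beta,\gamma)<1/j$, which exists almost surely by Lemma 2.1.

Then (1) holds, while $N_{1/m}(\gamma^j)\to\infty$ with positive probability. The laws of the $\gamma^j$ are not tight for $d_{\mathcal U}$, so the pair is not sufficient. ∎
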